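\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title{Nodal solutions for a Schr\"odinger-Poisson system in bounded domains: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Schr\"odinger-Poisson system in an arbitrary bounded domain of $\R^3$ has a nodal solution for every coupling constant, for a class of nonlinearities containing $|u|^{p-2}u$ in the optimal range $3<p<6$. The solution has least energy among the nodal solutions of Morse index at most two, and an example shows that the restriction on the index cannot be removed. The solution has exactly two nodal domains if $p\ge\theta_0$, where $\theta_0<4$ is an absolute constant.
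\end{abstract}

\section{Introduction}

We study the Schr\"odinger-Poisson system
$$
\left\{\begin{array}{l}
-\Delta u+\lambda\phi u=f(u)\ \mbox{ in }\Omega,\\
-\Delta\phi=u^2\ \mbox{ in }\Omega,\\
u=\phi=0\ \mbox{ on }\partial\Omega,
\end{array}\right.\eqno{(SP)}
$$
where $\lambda>0$ and $\Omega\subset\R^3$ is a bounded domain. No regularity of $\partial\Omega$ is assumed. The system describes standing waves of a charged quantum particle in its own electrostatic field; see Benci \& Fortunato \cite{BF} and Ruiz \cite{Ruiz}.

The unknown $\phi$ can be eliminated. Write $\|u\|^2=\int|\nabla u|^2$ and let $|\cdot|_q$ be the norm of $L^q$. Functions are extended by zero outside $\Omega$. The best Sobolev constant exceeds $1$, so $|u|_6\le\|u\|$ on $H^1_0(\Omega)$. Using the inverse of the Dirichlet Laplacian, set
$$
\phi_u=(-\Delta)^{-1}u^2,\qquad D(h_1,h_2)=\int h_1(-\Delta)^{-1}h_2,\qquad D(h)=D(h,h).
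$$
The first two properties below come from the Sobolev inequality and the maximum principle. The third, due to Lions \cite{Lions}, comes from testing $-\Delta\phi_u=u^2$ with $|u|$.

\begin{lemma}\label{basic}
For $h,h_1,h_2\in L^{6/5}(\Omega)$ and $u\in H^1_0(\Omega)$,
\begin{itemize}
\item[$i)$] $0\le D(h)\le|h|_{6/5}^2$;
\item[$ii)$] $\phi_u\ge0$, and $D(h_1,h_2)\ge0$ if $h_1,h_2\ge0$;
\item[$iii)$] $\int|u|^3\le\|u\|\,D(u^2)^{1/2}$.
\end{itemize}
\end{lemma}

Thus $(SP)$ is equivalent to
$$
-\Delta u+\lambda\phi_uu=f(u),\qquad u\in H^1_0(\Omega).\eqno{(P_\lambda)}
$$
Throughout the paper $f\in C^1(\R,\R)$ satisfies
\begin{itemize}
\item[$(f_1)$] $f(s)/s\to0$ as $s\to0$;
\item[$(f_2)$] $f(s)/s^5\to0$ as $|s|\to\infty$.
\end{itemize}
The solutions of $(P_\lambda)$ are then the critical points of
$$
J(u)=\frac12\|u\|^2+\frac\lambda4D(u^2)-\int F(u),\qquad F(s)=\int_0^sf.
$$
A solution is \emph{nodal} if $u^+=\max\{u,0\}$ and $u^-=\min\{u,0\}$ are both nonzero.

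For $\lambda=1$ and smooth $\Omega$, Alves \& Souto \cite{AS} obtained a least energy nodal solution, with two nodal domains, under the conditions
\begin{itemize}
\item[$(f_3)$] $F(s)/s^4\to+\infty$ as $|s|\to\infty$;
\item[$(f_4)$] $f(s)/s^3$ is increasing in $|s|>0$.
\end{itemize}
For $f(s)=|s|^{p-2}s$ these mean $p>4$. Related results with $p\ge4$ are due to Wang \& Zhou \cite{WZ}, Batkam \cite{Batkam} and Tang, Guo \& Wang \cite{TGW}. When $p<4$, one has $J(tu)\to+\infty$ along every ray, and Palais-Smale sequences are not known to be bounded. In $\R^3$ the Pohozaev identity compensates for this, and nodal solutions for $3<p<4$ were found by Liu, Wang \& Zhang \cite{LWZ} and Guo \& Wang \cite{GW}; see also Sun \& Wu \cite{SW} for small $\lambda$. In a bounded domain that identity contains two boundary terms of opposite signs. The closest results that we know there for $3<p<4$ are those of Ruiz \& Siciliano \cite{RS}, who obtain a nontrivial solution for almost every $\lambda$, and of Yu, Zhang \& Yuan \cite{YZY}, who obtain nodal solutions for small $\lambda$.

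Our purpose is to treat every $\lambda$ and every bounded domain. We replace $(f_3)$ and $(f_4)$ by two weaker conditions, both at infinity only:
\begin{itemize}
\item[$(f_3')$] $f(s)/(s|s|)\to+\infty$ as $|s|\to\infty$;
\item[$(f_4')$] for some $\sigma\in(0,1]$, $s^2f'(s)\ge(1+\sigma)sf(s)$ when $|s|$ is large.
\end{itemize}

\begin{remark}\label{sharp}
The power $|s|^{p-2}s$ satisfies our hypotheses for $3<p<6$, and the exponent $3$ cannot be reached (compare \cite{Ruiz,RS}). Indeed, by Lemma \ref{basic} any solution satisfies
$$\int f(u)u=\|u\|^2+\lambda D(u^2)\ge\tfrac12\|u\|^2+\sqrt{2\lambda}\int|u|^3.$$
If $2<p\le3$, then $|s|^p\le\frac12\lambda_1s^2+C|s|^3$, where $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$. So $u=0$ is the only solution when $\lambda$ is large.
\end{remark}

Solutions are bounded (Lemma \ref{reg}). The \emph{Morse index} $m(u)$ of a solution is the largest dimension of a subspace of $H^1_0(\Omega)$ on which
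$$
Q_u(v)=\int\big(|\nabla v|^2+\lambda\phi_uv^2-f'(u)v^2\big)+2\lambda D(uv)
$$
is negative definite. Let $\mathcal S_k$ be the set of nodal solutions with $m(u)\le k$. The main theorem reads as follows.

\begin{theorem}\label{T1}
Assume $(f_1)$, $(f_2)$, $(f_3')$, $(f_4')$, and let $\lambda>0$. Then $(P_\lambda)$ has a nodal solution of Morse index at most two. Moreover, for all $k\ge2$ and $c\in\R$ the set $\{u\in\mathcal S_k:J(u)\le c\}$ is compact, so $J$ attains its infimum on $\mathcal S_k$.
\end{theorem}

To count nodal domains we use the monotonicity condition
\begin{itemize}
\item[$(f_5)_\theta$] $s^2f'(s)\ge(\theta-1)sf(s)>0$ for all $s\ne0$,
\end{itemize}
which implies $(f_3')$ and $(f_4')$ when $\theta>3$.

\begin{theorem}\label{T2}
There are absolute constants $\theta_0\in(3,4)$ and $c_0>0$ such that every $u\in\mathcal S_2$ has exactly two nodal domains in each of the following cases:
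\begin{itemize}
\item[(a)] $(f_5)_{\theta_0}$ holds, for instance $f(s)=|s|^{p-2}s$ with $\theta_0\le p<6$;
\item[(b)] $f(s)=|s|^{p-2}s$ with $3<p<6$, and $\lambda\le c_0\lambda_1^{2(p-3)/(p-2)}$;
\item[(c)] $(f_3)$ and $(f_4)$ hold.
\end{itemize}
In case (c), a minimizer of $J$ on $\mathcal S_2$ has least energy among all nodal solutions.
\end{theorem}

Case (c) recovers the theorem of \cite{AS}. It is natural to expect that theorem to remain true, with no reference to the Morse index, when the exponent $4$ is replaced by any exponent larger than $3$. This is false, even in a ball.

\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball and $\lambda=1$. There is $f$ satisfying $(f_1)$, $(f_2)$ and $(f_5)_\theta$ for some $\theta>3$, for which $(P_\lambda)$ has radial solutions $u_n$ with exactly two nodal domains and $J(u_n)\to-\infty$. In particular, there is no least energy nodal solution.
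\end{theorem}

Two questions about pure powers are not settled here. We do not know whether a solution with two nodal domains exists for all $\lambda$ when $3<p<\theta_0$; our $\theta_0$ is close to $4$. Nor do we know whether the phenomenon of Theorem \ref{T3} occurs for a pure power in a smooth domain.

The proof of Theorem \ref{T1} has two ingredients. The first is the estimate $D(u^2)\le\e\|u\|^2+C_\e$ for solutions of bounded Morse index, which replaces the Pohozaev identity. The idea of bounding solutions through their index goes back to Bahri \& Lions \cite{BL}, and our test functions are of the kind used by Farina \cite{Farina}. The difficulty here is that the nonlocal term of $Q_u$ has the unfavourable sign and may grow faster than $f'$. We absorb it by an induction on scales. The second ingredient is a multiplicative penalization of the cones of signed functions. It replaces the invariant sets of descending flow used in \cite{LWZ}, and lets us apply the index estimate of Lazer \& Solimini \cite{LS} directly. We also truncate the nonlocal term, in the spirit of Jeanjean \& Le Coz \cite{JL} and Kikuchi \cite{Kikuchi}.

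Section 2 contains the estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\section{Main estimates}

In this section $f$ satisfies the hypotheses of Theorem \ref{T1}, and $\lambda=0$ is allowed. Put $g(s)=f(s)/s$, $g(0)=0$. For all $\e,K>0$ there are $C_\e$ and $b=b_K>0$ such that, on $\R$,
\begin{gather}
|f(s)|\le\e|s|+C_\e|s|^5,\qquad |f(s)|\le C_\e|s|+\e|s|^5,\label{growth}\\
g(s)\ge K|s|-b,\qquad f'(s)\ge(1+\sigma)g(s)-b.\label{Kb}
\end{gather}
Integrating $(f_4')$ gives
\begin{equation}\label{AR}
(2+\sigma)F(s)\le sf(s)+C_0.
\end{equation}
All constants below depend on $f$ only through the constants in (\ref{growth})--(\ref{AR}).

\begin{lemma}\label{reg}
\begin{enumerate}
\item[(i)] There is $\delta>0$ such that $\int|f(v)v|+\int|F(v)|\le\frac14\|v\|^2$ whenever $v\in H^1_0(\Omega)$ and $|v|_6^6\le2\delta$. Every nodal solution satisfies $|u^\pm|_6^6>\delta$.
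\item[(ii)] A solution with $\|u\|\le R$ satisfies $|u|_\infty\le C(R)$, uniformly in $\lambda\ge0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} The first claim of (i) follows from (\ref{growth}) and the Poincar\'e and Sobolev inequalities. The second follows from $\|u^\pm\|^2\le\int f(u^\pm)u^\pm$.

For (ii), let $u_T=\min\{|u|,T\}$ and test the equation with $uu_T^4$. Since $\phi_u\ge0$,
$$
\tfrac59\|uu_T^2\|^2\le C_\e R^6+\e R^4\|uu_T^2\|^2.
$$
Taking $\e$ small and $T\to\infty$, we bound $u$ in $L^{18}$, hence $f(u)$ in $L^{18/5}$. As $-\Delta|u|\le|f(u)|$ and $18/5>3/2$, Stampacchia's estimate bounds $|u|_\infty$. \qed

In particular, solutions belong to $C^1(\Omega)$. By a \emph{piece} of a solution $u$ we mean either $w=u$, or the function $w$ that equals $u$ on one nodal domain and $0$ elsewhere. Pieces belong to $H^1_0(\Omega)$; see \cite{MP}.

Let $\eta$ be Lipschitz, $\alpha\ge0$ and $v=|w|^\alpha w\eta$. Testing $(P_\lambda)$ with $(1+\alpha)|w|^{2\alpha}w\eta^2$ and using $(1+\alpha)(1+2\alpha)\ge(1+\alpha)^2$, we get
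\begin{equation}\label{test}
\int\big(|\nabla v|^2+\lambda\phi_uv^2\big)\le(1+\alpha)\int g(w)v^2+\int|w|^{2+2\alpha}|\nabla\eta|^2.
\end{equation}

For $\Lambda>0$ define
$$
q_\Lambda(v)=\int\big(|\nabla v|^2+\lambda\phi_uv^2-f'(u)v^2\big)+\Lambda|uv|_{6/5}^2.
$$
We call a piece $w$ \emph{$\Lambda$-stable} in an open set $U\subset\R^3$ if $q_\Lambda(v)\ge0$ for all $v\in H^1_0(\Omega)$ vanishing outside $U\cap\{w\neq0\}$. For such $v$ and $U=B_r(x)$, H\"older's inequality gives
\begin{equation}\label{holder}
|uv|_{6/5}\le|w|_{L^{3/2}(B_r(x))}|v|_6\le2r|w|_{L^3(B_r(x))}\|v\|.
\end{equation}
So the last term of $q_\Lambda$ is harmless while $r|w|_{L^3(B_r)}$ is small. The next lemma shows that this smallness propagates from small balls to large ones.

\begin{lemma}\label{local}
There is an absolute constant $C_1$ with the following property. Let $w$ be a piece of a solution, let (\ref{Kb}) hold on the range of $w$, and let $\e>0$ satisfy
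$$
8\Lambda\e^2\le\sigma,\qquad \sigma K\e\ge C_1.
$$
Let $P\subset\R^3$ be finite, possibly empty, and $\rho(x)=\min\{b^{-1/2},{\rm dist}(x,P)\}$. If $w$ is $\Lambda$-stable in $B_{\rho(x)/4}(x)$ for all $x\in\R^3\setminus P$, then for all these $x$
$$
r|w|_{L^3(B_r(x))}\le\e,\qquad\mbox{where }r=\rho(x)/4.
$$
\end{lemma}

\noindent{\bf Proof:} For $0<\tau\le1/4$ put
$$
M(\tau)=\sup_{x\notin P}\ \tau\rho(x)\,|w|_{L^3(B_{\tau\rho(x)}(x))}.
$$
Then $M(\tau)\to0$ as $\tau\to0$. Since $\rho$ is $1$-Lipschitz, $\rho(y)\ge\frac34\rho(x)$ on $B_{\rho(x)/4}(x)$. Hence, for $\tau\le1/8$, the ball $B_{2\tau\rho(x)}(x)$ is covered by a bounded number of balls $B_{\tau\rho(y)/2}(y)$ with centres in it, and
\begin{equation}\label{cover}
M(2\tau)\le C_*M(\tau/2)
\end{equation}
with $C_*$ absolute. We take $C_1=4C_*^3$.

Suppose $M(\tau)\le\e$. Fix $x$, let $r=\tau\rho(x)$, and let $\eta$ be a cut-off function equal to $1$ on $B_{r/2}(x)$ and to $0$ outside $B_r(x)$, with $|\nabla\eta|\le2/r$. For $v=w\eta$, (\ref{holder}) gives $\Lambda|uv|^2_{6/5}\le\frac\sigma2\|v\|^2$. By stability, (\ref{test}) with $\alpha=0$, and (\ref{Kb}),
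$$
0\le\Big(1+\frac\sigma2\Big)\Big(\int g(w)v^2+\int w^2|\nabla\eta|^2\Big)-(1+\sigma)\int g(w)v^2+b\int v^2.
$$
Since $b\le r^{-2}$, it follows that
$$
K\int_{B_{r/2}(x)}|w|^3\le\int(g(w)+b)v^2\le\frac{15}{\sigma r^2}\int_{B_r(x)}w^2\le\frac{30\,\e^2}{\sigma r^3}.
$$
Therefore $M(\tau/2)^3\le4\e^2/(\sigma K)\le(\e/C_*)^3$. If $\tau\le1/8$, (\ref{cover}) now gives $M(2\tau)\le\e$. Starting from $\tau=2^{-j}$ with $j$ large, we reach $M(1/4)\le\e$. \qed

\begin{proposition}\label{apriori}
Given $k\in\mathbb N$, $\lambda_0>0$ and $\mu>0$, there is $C$ such that every solution of $(P_\lambda)$ with $0\le\lambda\le\lambda_0$ and $m(u)\le k$ satisfies
$$
D(u^2)\le|u|_{12/5}^4\le\mu\|u\|^2+C.
$$
\end{proposition}

\noindent{\bf Proof:} Assume $u\ne0$, let $\Lambda=2\lambda_0(k+1)$, and call a ball \emph{bad} if $u$ is not $\Lambda$-stable in it. If $v_0,\dots,v_k$ vanish outside pairwise disjoint balls, Lemma \ref{basic} and the Cauchy-Schwarz inequality give
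$$Q_u\Big(\sum t_iv_i\Big)\le\sum t_i^2q_\Lambda(v_i).$$
So there are at most $k$ pairwise disjoint bad balls. Since $f'(u)$ is bounded, the Poincar\'e inequality shows that the radii of bad balls are bounded away from zero.

Choose bad balls $B_{r_i}(x_i)$ successively, each disjoint from the previous ones and with radius less than twice the infimum of the radii available at that step. The process stops after at most $k$ steps. Let $P$ be the set of centres. Any bad ball $B_r(x)$ meets one of the chosen balls. If $B_{r_i}(x_i)$ is the first that it meets, then $r_i<2r$, so ${\rm dist}(x,P)<3r$.

Thus Lemma \ref{local} applies to $w=u$ for every small $\e$, with $K=C_1/(\sigma\e)$ and $b=b_K$. By H\"older's inequality,
$$
\int_{B_{\rho(x)/4}(x)}|u|^{12/5}\le C\e^{12/5}\rho(x)^{-9/5}.
$$
Let $s>0$. The set $\Omega\cap\{\rho=b^{-1/2}\}$ is covered by a number of these balls depending only on $\Omega$ and $b$. For each $j\ge0$, the set $\{2^js\le\rho<2^{j+1}s,\ \rho<b^{-1/2}\}$ is covered by at most $Ck$ of them. In both cases the centres are taken in the set. On $\{{\rm dist}(\cdot,P)<s\}$ we use H\"older's inequality and $|u|_6\le\|u\|$. Summing,
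$$
\int|u|^{12/5}\le C_k\,s^{9/5}\|u\|^{12/5}+C_k\,\e^{12/5}s^{-9/5}+C'_\e,
$$
where $C_k$ depends only on $k$. The choice $s=(\e/\|u\|)^{2/3}$ gives
$$\int|u|^{12/5}\le2C_k(\e\|u\|)^{6/5}+C'_\e.$$
Raise this to the power $5/3$ and take $\e$ small. \qed

\section{Existence of nodal solution}

We use the following result; see Lazer \& Solimini \cite{LS} and Ghoussoub \cite[Chapter 10]{Gh}.

\begin{theorem}\label{minmax}
Let $H$ be a Hilbert space, $\Phi\in C^2(H,\R)$, $\mathcal R\subset\R^d$ a closed cube and $\gamma_0\in C(\mathcal R,H)$. Let $\Gamma$ be the set of $\gamma\in C(\mathcal R,H)$ equal to $\gamma_0$ on $\partial\mathcal R$, and assume
$$
c:=\inf_{\gamma\in\Gamma}\max_{\mathcal R}\Phi\circ\gamma>\max_{\partial\mathcal R}\Phi\circ\gamma_0.
$$
Suppose that, at all levels near $c$, the Palais-Smale condition holds and $\Phi''$ is Fredholm at the critical points. Then $\Phi$ has a critical point at level $c$ with Morse index at most $d$.
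\end{theorem}

Fix $\lambda>0$. We first approximate $f$. For a large integer $n$, let $f_n=f$ on $[-n,n]$ and
$$
f_n(s)=f(n)\exp\int_n^s\frac{a_n(\tau)}{\tau}\,d\tau\qquad\mbox{for }s>n.
$$
Here $a_n\ge1+\sigma$ is continuous, $a_n(n)=nf'(n)/f(n)$, $a_n=3$ on $[n+1,\infty)$, and $\int_n^\infty|a_n-3|\tau^{-1}d\tau\le\log2$. Define $f_n$ likewise for $s<-n$. Then $f_n\in C^1$, $|f_n'(s)|\le C_n(1+s^2)$, and $(f_4')$ holds outside an interval independent of $n$. For $\pm s>n$, the value $f_n(s)$ is within a factor $2$ of $f(\pm n)|s/n|^3$. By $(f_2)$ and $(f_3')$, the functions $f$ and $f_n$ therefore satisfy (\ref{growth})--(\ref{AR}) with common constants. Fix a common $\delta$ in Lemma \ref{reg}, and put $N^\pm(u)=|u^\pm|_6^6$.

Let $\mathcal R=[0,R]^2$. A map $\gamma_0\in C(\mathcal R,H^1_0(\Omega))$ is \emph{admissible} if its image is bounded in $L^\infty$, if for all $s,t$
$$
\gamma_0(0,t)\le0\le\gamma_0(s,0),\qquad N^+(\gamma_0(R,t))>\delta,\qquad N^-(\gamma_0(s,R))>\delta,
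$$
and if $J\circ\gamma_0\le0$ on the sides $s=R$ and $t=R$.

\begin{proposition}\label{exist}
If $\gamma_0$ is admissible, there is $u\in\mathcal S_2$ with $0<J(u)\le\max_{\mathcal R}J\circ\gamma_0$.
\end{proposition}

\noindent{\bf Proof:} Let $h$ be smooth, concave and nondecreasing, with $h(s)=s$ for $s\le1$ and $h$ constant on $[2,\infty)$. Let $\chi$ be smooth and nondecreasing, with $\chi(s)=s/\delta$ for $s\le\delta/2$ and $\chi=1$ on $[\delta,\infty)$. With $F_n(s)=\int_0^sf_n$, define the $C^2$ functionals
\begin{gather*}
I_n(u)=\frac12\|u\|^2+\frac{\lambda n}4\,h\Big(\frac{D(u^2)}n\Big)-\int F_n(u),\\
\Phi_n(u)=e^{I_n(u)}\,\chi(N^+(u))\,\chi(N^-(u)).
\end{gather*}
Put $\lambda_u=\lambda h'(D(u^2)/n)\in[0,\lambda]$. By (\ref{AR}),
\begin{equation}\label{coer}
(2+\sigma)I_n(u)-I_n'(u)u\ge\frac\sigma2\|u\|^2-\lambda_uD(u^2)-C_0|\Omega|.
\end{equation}

\emph{Step 1: the penalization is inactive at positive critical levels.} Fix $n$, and suppose $\Phi_n(u_j)\to c>0$ and $\Phi_n'(u_j)\to0$. Then $(\log\Phi_n)'(u_j)\to0$. Testing with $u_j^+$ and writing $N_j=N^+(u_j)>0$, we get
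$$
I_n'(u_j)u_j^++6N_j\frac{\chi'(N_j)}{\chi(N_j)}=o(1)\|u_j^+\|.
$$
Suppose $N_j\le\delta$ along a subsequence. The first term is at least $\frac34\|u_j^+\|^2$ by Lemma \ref{reg}, and the second is nonnegative, so $u_j^+\to0$. But then the second term equals $6$ for large $j$, a contradiction. The same argument applies to $u_j^-$.

Hence $N^\pm(u_j)>\delta$ for large $j$, and $\Phi_n=e^{I_n}$ near $u_j$. So $(u_j)$ is a Palais-Smale sequence for $I_n$. It is bounded by (\ref{coer}), because $\lambda_uD(u^2)\le2\lambda n$. Since $f_n$ has cubic growth, $I_n'$ is a compact perturbation of the identity, and a subsequence converges. Applying the argument to a constant sequence, we see that a critical point $u$ of $\Phi_n$ at a positive level is a sign-changing critical point of $I_n$. There $\Phi_n''(u)=e^{I_n(u)}I_n''(u)$, which is Fredholm.

\emph{Step 2: the min-max level.} Take $n$ larger than the $L^\infty$ bound of $\gamma_0$, so that $I_n\circ\gamma_0\le J\circ\gamma_0$. Then $\Phi_n\circ\gamma_0$ vanishes on the sides $s=0$ and $t=0$, and is at most $1$ on the other two. By Miranda's theorem \cite{Miranda}, the image of each $\gamma\in\Gamma$ contains a point $u$ with $N^+(u)=N^-(u)=\delta$. At that point
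$$\log\Phi_n(u)=I_n(u)\ge\tfrac14\|u\|^2\ge\tfrac14(2\delta)^{1/3}.$$
Theorem \ref{minmax} and Step 1 give a sign-changing critical point $u_n$ of $I_n$, of Morse index at most two, with
$$
0<I_n(u_n)\le\max_{\mathcal R}J\circ\gamma_0.
$$

\emph{Step 3: removal of the truncations.} The function $u_n$ solves the problem with coupling constant $\lambda_{u_n}$ and nonlinearity $f_n$. Let $Q_{u_n}$ be the quadratic form of that problem. As $h''\le0$, we have $I_n''(u_n)[v,v]\le Q_{u_n}(v)$, so $m(u_n)\le2$. Proposition \ref{apriori} gives $\lambda D(u_n^2)\le\frac\sigma4\|u_n\|^2+C$ with $C$ independent of $n$. By (\ref{coer}), $(u_n)$ is bounded in $H^1_0(\Omega)$, and by Lemma \ref{reg} also in $L^\infty$. For large $n$, then, $D(u_n^2)<n$ and $|u_n|_\infty<n$. Thus $u_n\in\mathcal S_2$ and $J(u_n)=I_n(u_n)$. \qed

\noindent{\bf Proof of Theorem \ref{T1}:} We construct an admissible map with the scaling of \cite{Ruiz}. Take disjoint balls $B_a(x_1),B_a(x_2)\subset\Omega$ and $0\le\psi\in C_c^\infty(B_a(0))$, $\psi\ne0$. Let
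$$
w_i(s)=s\,\psi(\cdot-x_i)\ \ (0\le s\le1),\qquad w_i(s)=s^2\psi(s(\cdot-x_i))\ \ (s\ge1),
$$
and $\gamma_0(s,t)=w_1(s)-w_2(t)$. By Lemma \ref{basic}, $J(\gamma_0(s,t))\le e(s)+e(t)$, where
$$
e(s)=\frac12\|w_1(s)\|^2+\frac\lambda2|w_1(s)|_{12/5}^4-\int F(w_1(s)).
$$
For $s\ge1$, (\ref{Kb}) gives
$$
e(s)\le s^3\Big(\frac12\|\psi\|^2+\frac\lambda2|\psi|^4_{12/5}-\frac K3|\psi|_3^3\Big)+\frac{b_K}2\,s\,|\psi|_2^2.
$$
Taking $K$ large, we find $e(s)\to-\infty$. Also $|w_i(s)|_6\to\infty$. So $\gamma_0$ is admissible for large $R$, and $\mathcal S_2\ne\emptyset$.

Now let $u_j\in\mathcal S_k$ with $J(u_j)\le c$. Inequality (\ref{coer}) holds with $J$ and $\lambda$ in place of $I_n$ and $\lambda_u$. As in Step 3, $(u_j)$ is therefore bounded in $H^1_0(\Omega)\cap L^\infty$. By the equation, a subsequence converges in $H^1_0(\Omega)$ and a.e.\ to a solution $u$, which is nodal by Lemma \ref{reg}(i). Finally $Q_{u_j}\to Q_u$ on every finite dimensional subspace, so $m(u)\le k$. \qed

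\begin{remark}
Under the same hypotheses there is a positive solution for every $\lambda>0$. Apply Theorem \ref{minmax} with $d=1$ and the path $w_1$ to $I_n$, with $f_n(s^+)$ in place of $f_n(s)$. The critical point is nonnegative, so it solves the problem with $f_n$ and has the same quadratic form. Step 3 then applies unchanged.
\end{remark}

\section{Number of nodal domains}

Let $w$ be the piece of a solution $u$ corresponding to one nodal domain, and put
$$
a(w)=\|w\|^2,\qquad d(w)=\lambda\int\phi_uw^2,\qquad\mbox{so that}\quad a(w)+d(w)=\int f(w)w.
$$

\begin{lemma}\label{piece}
There is an absolute constant $C_2\ge1$ such that, if $(f_5)_\theta$ holds for some $\theta>3$ and $w$ is $\Lambda$-stable in $\R^3$, then
$$
\int f(w)w\le C_2\sqrt\Lambda\int|w|^3\qquad\mbox{and}\qquad d(w)\le C_2^2\,\frac\Lambda\lambda\,a(w).
$$
\end{lemma}

\noindent{\bf Proof:} We may assume $w\ge0$. Let $\e=(24\Lambda)^{-1/2}$ and $K=C_1/\e$. We have $f'\ge2g$, and $g(s)/s$ increases from $0$ to $\infty$ on $(0,\infty)$. Define $s_*>0$ by $g(s_*)=Ks_*$. Then (\ref{Kb}) holds on $[0,\infty)$ with $\sigma=1$ and $b=Ks_*$. Lemma \ref{local} with $P=\emptyset$ gives $r|w|_{L^3(B_r(x))}\le\e$ for all $x$, where $r^{-2}=16Ks_*$.

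Let $\eta$ be the cut-off function for $B_r(x)$ used before, and $v=w^{3/2}\eta$. By (\ref{holder}), $\Lambda|uv|^2_{6/5}\le\frac16\|v\|^2$. Stability and (\ref{test}) with $\alpha=1/2$ give
$$
0\le\frac76\Big(\frac32\int g(w)v^2+\int w^3|\nabla\eta|^2\Big)-2\int g(w)v^2.
$$
So $\int g(w)w^3\eta^2\le5\int w^3|\nabla\eta|^2$. Integrating over the centre $x\in\R^3$, we get $\int g(w)w^3\le CKs_*\int w^3$ with $C$ absolute. Hence
$$
\int f(w)w\le K\int_{\{w\le s_*\}}w^3+\frac1{s_*}\int_{\{w>s_*\}}g(w)w^3\le(1+C)K\int w^3,
$$
which is the first inequality. By Lemma \ref{basic}, $\int w^3\le(a(w)d(w)/\lambda)^{1/2}$. Since $d(w)\le\int f(w)w$, the second inequality follows. \qed

\noindent{\bf Proof of Theorem \ref{T2}:} Suppose that a solution $u$ has three nodal domains, with pieces $w_1,w_2,w_3$. Write $a_i=a(w_i)$ and $d_i=d(w_i)$. In each case we show that $m(u)\ge3$. Since $D(w_i^2,w_j^2)\ge0$ and $2t_it_j\le t_i^2+t_j^2$,
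\begin{equation}\label{schur}
\lambda D\Big(\sum t_iw_i^2\Big)\le\sum t_i^2d_i.
\end{equation}

(a) Let $C_3=12C_2^2$, $\nu_j=(3C_3)^{-j}$ and $\theta_0=4-\nu_3$. The four intervals $(1/(3\nu_j),\,C_3/\nu_j]$, $j=0,\dots,3$, are disjoint. So one of them, with parameter $\nu=\nu_j$, contains none of the three ratios $d_i/a_i$. Set $\Lambda=12\lambda/\nu$ and $E=\{i:3\nu d_i\le a_i\}$.

For $i\in E$ let $v_i=w_i$. For $i\notin E$ we have $d_i>C_2^2(\Lambda/\lambda)a_i$. By Lemma \ref{piece}, there is then $v_i$ vanishing outside $\{w_i\ne0\}$ with $q_\Lambda(v_i)<0$. We separate the two groups of indices by
$$D(h_1+h_2)\le(1+\nu)D(h_1)+(2/\nu)D(h_2),$$
and apply (\ref{schur}) to the first group. This gives
$$
Q_u\Big(\sum t_iv_i\Big)\le\sum_{i\in E}t_i^2\Big(\int\big(g(w_i)-f'(w_i)\big)w_i^2+2(1+\nu)d_i\Big)+\sum_{i\notin E}t_i^2q_\Lambda(v_i).
$$
For $i\in E$ the bracket is at most
$$
-(\theta_0-2)(a_i+d_i)+2(1+\nu)d_i\le-(\theta_0-2)a_i+3\nu d_i<0.
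$$
Hence $m(u)\ge3$.

(b) By the H\"older and Poincar\'e inequalities and $a_i\le|w_i|_p^p$,
$$
\int|w_i|^3\le\Big(\int w_i^2\Big)^{\frac{p-3}{p-2}}\Big(\int|w_i|^p\Big)^{\frac1{p-2}}\le\lambda_1^{-\frac{p-3}{p-2}}\int|w_i|^p.
$$
Take $c_0=1/(7C_2^2)$ and $\Lambda=6\lambda$. By Lemma \ref{piece}, no $w_i$ is $\Lambda$-stable in $\R^3$. Choose $v_i$ vanishing outside $\{w_i\ne0\}$ with $q_\Lambda(v_i)<0$. Then $Q_u(\sum t_iv_i)\le\sum t_i^2q_\Lambda(v_i)$, so $m(u)\ge3$.

(c) Here $f'\ge3g$, so (\ref{schur}) gives $Q_u(\sum t_iw_i)\le-2\sum t_i^2a_i$, and again $m(u)\ge3$.

For the last assertion let $u$ be any nodal solution (compare \cite[Lemma 2.4]{AS}). As in (\ref{schur}), $J(su^++tu^-)\le e_+(s)+e_-(t)$, where
$$
e_\pm(s)=\frac{s^2}2\|u^\pm\|^2+\frac{\lambda s^4}4\int\phi_u(u^\pm)^2-\int F(su^\pm),
$$
with equality at $s=t=1$. By $(f_4)$, $e_\pm'(s)/s^3$ is decreasing, and it vanishes at $s=1$. By $(f_3)$, $e_\pm(s)\to-\infty$. So $\gamma_0(s,t)=su^++tu^-$ is admissible for large $R$, and $\max J\circ\gamma_0=J(u)$. Proposition \ref{exist} gives $\min_{\mathcal S_2}J\le J(u)$. \qed

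\section{Nonexistence of least energy nodal solution}

In this section $\Omega$ is the unit ball, $\lambda=1$, and functions on $\Omega$ depend only on $r=|x|$. We construct $f$ on larger and larger intervals. At each stage we solve the equation in a thin boundary layer, prescribe $u$ in the rest of the ball, and read off $f$ from the equation.

We first fix some profiles. Let $\ell$ be a positive radial solution of $-\Delta\ell=c\,\ell^{4/3}$ with $\ell(1)=0$. By scaling we choose $c>0$ so that $\ell'(1)=-1$. Then $\ell\in C^3[0,1]$, $\ell$ is smooth in $\Omega$, and $-\ell'(r)\ge c'r$ with $c'>0$. For $z\ge0$ let
$$
Y(z)=z(1+z^3)^{-1/9},\qquad G(z)=-\frac{Y''}{Y^2}=(1+z^3)^{-17/9}\Big(\frac43+\frac29z^3\Big).
$$
Direct computation gives
\begin{equation}\label{Y}
0<Y'\le\frac Yz\le1,\qquad Y\Big(\frac zY\Big)'=\frac{z^3}{3(1+z^3)},\qquad 0<G\le\frac43,\qquad |G'|\le27\Big(\frac zY\Big)'.
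\end{equation}
Put $L=54\max|\ell'|^2$ and $\kappa[W]=(LzW-W'')/W^2$. Then $\kappa[Y]=Lz/Y+G$ is positive and has positive derivative on $(0,\infty)$. Define a smooth function $k_0$ on $[0,\infty)$ by $k_0(Y)=\kappa[Y]Y^2$, so that $Y''=LzY-k_0(Y)$.

We modify $k_0$ near $0$. Let $j$ be smooth and nondecreasing, with $j(y)=y$ for $y\le1/2$ and $j=1$ on $[2,\infty)$. Put $k(y)=j(y/\e)k_0(y)$, and let $y_*$ solve
$$
y_*''=Lzy_*-k(y_*),\qquad y_*(0)=0,\quad y_*'(0)=1.
$$
As $\e\to0$, $y_*\to Y$ in $C^1[0,3]$ and in $C^3[\frac12,3]$. Let $\zeta$ be a smooth cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $W=\zeta y_*+(1-\zeta)Y$. Fix $\e$ so small that $y_*'>0$ on $[0,3]$ and that $W'$, $\kappa[W]$ and $\kappa[W]'$ are positive on $[\frac12,3]$.

We have $0<k(y)\le Cy^3$ for $y>0$. The quotient $yk'/k$ exceeds $2$ on $(0,\infty)$, and tends to $3$ at $0$ and to $5/2$ at infinity. So we can fix $\tau\in(0,1/25)$ with
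\begin{equation}\label{tau}
yk'>(2+\tau)k\ \mbox{ on }(0,\infty),\qquad \frac{\kappa[W]'}{\kappa[W]}>\tau\frac{W'}W\ \mbox{ on }[\tfrac12,3].
\end{equation}
For $S\ge1$, call $f\in C^1(-\infty,S]$ \emph{good} if $f(s)=s|s|^3$ for $s\le1$ and
$$
0<f(s)<2s^4,\qquad sf'(s)>(2+\tau)f(s)\qquad\mbox{for }0<s\le S.
$$

\begin{lemma}\label{extend}
Let $f$ be good on $(-\infty,S]$ and let $n\in\mathbb N$. Then $f$ has a good extension to some $(-\infty,S']$, $S'\ge S+1$, for which $(P_1)$ has a radial solution $u\le S'$ with exactly two nodal domains and $J(u)\le-n$.
\end{lemma}

\noindent{\bf Proof:} Let $t$ be a large parameter. All limits are taken as $t\to\infty$. Put
$$\alpha=(Lc)^{1/2}t^{5/6},\qquad \xi=t(1-r).$$

\emph{Step 1: a provisional extension.} Set $f_t(s)=\alpha t^2k(s/\alpha)$ for $s\ge\sqrt t$. There $f_t(s)\le Ct^{1/3}s^3<s^4$, and at $s=\sqrt t$ the value $f_t(s)$ is comparable to $t^{1/3}s^3$. On $[S,\sqrt t]$ we can therefore interpolate $f_t(s)/s^{2+\tau}$ by a $C^1$ function that has positive derivative and stays below $2s^{2-\tau}$. By (\ref{tau}), this gives an extension $f_t$ of $f$ which is good on every half-line. The rescaled function $k_t(y)=f_t(\alpha y)/(\alpha t^2)$ equals $k(y)$ for $y\ge\sqrt t/\alpha$, and $k_t\to k$ uniformly on $[0,\infty)$. For $y<0$ it equals $-\mu y^4$, where $\mu=\alpha^3t^{-2}\to\infty$.

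\emph{Step 2: the function $u$.} For $u=\alpha y(\xi)$ and $\phi=t^2\Psi(\xi)$, the system $(SP)$ with nonlinearity $f_t$ reads
$$
y''-\frac{2y'}{t-\xi}=\Psi y-k_t(y),\qquad \Psi''-\frac{2\Psi'}{t-\xi}=-\alpha^2t^{-4}y^2.
$$
We solve it with $y(0)=\Psi(0)=0$, $y'(0)=-1$ and $\Psi'(0)=\beta\in[L-1,L+1]$. The quantity $\mathcal E=\frac12y'^2+\frac12y^2+\int_0^yk_t$ is a sum of nonnegative terms and satisfies $\mathcal E'\le C(1+|\Psi|)\mathcal E$. Since $\alpha^2t^{-4}\to0$, a continuation argument shows that the solution exists on $[0,3]$, that $y$ is bounded in $C^1$, and that $\Psi-\beta\xi\to0$ in $C^1$, uniformly in $\beta$. Define
$$
u(r)=\alpha\big[\zeta(\xi)y(\xi)+(1-\zeta(\xi))Y(t\ell(r))\big].
$$
Then $t^{-3}u^2\to Lc\,\ell^{4/3}$ uniformly in $r$ and $\beta$. Hence
$$t^{-3}\int_0^1u^2r^2dr\to-L\ell'(1)=L$$
uniformly in $\beta$. By the intermediate value theorem, we can choose $\beta=\beta_t\to L$ such that $\int_0^1u^2r^2dr=\beta t^3$, that is, $\phi_u'(1)=-\beta t^3$. For $\xi\le1$ the functions $\phi_u$ and $t^2\Psi$ then solve the same Cauchy problem, so they coincide. Thus $u$ solves $(P_1)$ with nonlinearity $f_t$ where $\xi\le1$.

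From $\phi_u'(r)=-r^{-2}\int_0^ru^2s^2ds$ and $-\ell'\ge c'r$ we also obtain
\begin{equation}\label{phi}
\frac{\phi_u'}{t^3\ell'}\to L\quad\mbox{and}\quad\frac{\phi_u}{t^3\ell}\to L\qquad\mbox{uniformly on }(0,1).
\end{equation}

\emph{Step 3: the shape of $u$.} While $y\le0$ we have $y''=\mu y^4+O(1)$. So $\mu^{1/5}y(\mu^{-1/5}\,\cdot)$ follows the solution of $\tilde y''=\tilde y^4$, $\tilde y(0)=0$, $\tilde y'(0)=-1$, which returns to $0$ in finite time with slope $1$. Hence $y$ has a first positive zero $\xi_t\to0$, and $y'(\xi_t)\to1$.

While $y\ge0$ we have $y''=L\xi y-k(y)+o(1)$. Since $y_*'>0$, Gronwall's lemma shows that $y$ is increasing on $[\xi_t,3]$ and that $y-y_*\to0$ in $C^1$ there. By the equation, the convergence holds in $C^3[\frac12,3]$. Also $t\ell(1-\xi/t)\to\xi$ in $C^3[0,3]$. Therefore $u/\alpha\to W$ in $C^3[\frac12,3]$ as a function of $\xi$. Thus $u<0$ for $0<\xi<\xi_t$, while $u$ is positive and strictly decreasing in $r$ for $\xi>\xi_t$. It has exactly two nodal domains.

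\emph{Step 4: the extension.} Let $S'=u(0)$, which tends to infinity. Keep $f=f_t$ up to the value of $u$ at $\xi=1$, and define $f$ on the values taken by $u$ for $\xi\ge\frac12$ by
$$
f(u)=-\Delta u+\phi_uu.
$$
The two definitions agree on the overlap, and $u$ solves $(P_1)$. The function $f$ is $C^1$ up to $S'$, because near the origin $u$ and $-\Delta u+\phi_uu$ are smooth functions of $r^2$, and $u''(0)<0$.

Put $\kappa_t=\alpha t^{-2}f(u)/u^2$. It suffices to check that, for $\xi\ge\frac12$,
\begin{equation}\label{goal}
0<\kappa_t\le C\,\frac u\alpha,\qquad\frac{d\log\kappa_t}{d\log u}>\tau.
\end{equation}
Indeed, the first inequality gives $0<f(u)\le Ct^{1/3}u^3<u^4$, and the second gives $uf'(u)>(2+\tau)f(u)$, so $f$ is good.

On $\frac12\le\xi\le3$, Step 3 and (\ref{phi}) give $\kappa_t\to\kappa[W]$ in $C^1$, and (\ref{goal}) follows from (\ref{tau}). For $\xi\ge2$ we use the variable $z=t\ell(r)\ge1$. There $u=\alpha Y(z)$ and
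$$
\kappa_t=\frac{t^{-2}\phi_u}{Y}+G\,\ell'(r)^2+c\,t^{-7/3}\,\frac{z^{4/3}Y'}{Y^2}.
$$
By (\ref{phi}) and (\ref{Y}), the $z$-derivative of the first term is $L(z/Y)'+o(1)/Y$. That of the second is $G'\ell'^2+2G\ell''/t\ge-\frac L2(z/Y)'+o(1)/Y$, since $GY$ is bounded. That of the third is $o(1)/Y$. These errors are uniform in $z\ge1$. Hence, by (\ref{Y}),
$$
\frac{d\kappa_t}{dz}\ge\frac{L/12-o(1)}{Y},\qquad 0<\kappa_t\le\frac{2Lz}Y\le CY.
$$
So $d\log\kappa_t/d\log z\ge1/25$. As $0<d\log u/d\log z\le1$, (\ref{goal}) follows.

\emph{Step 5: the energy.} We have $\|u\|^2\le C\alpha^2t^2=o(t^6)$, and (\ref{phi}) gives $t^{-6}D(u^2)\to L^2\|\ell\|^2$. On compact subsets of $\Omega$,
$$
t^{-3/2}u\to(Lc)^{1/2}\ell^{2/3}\ \mbox{ in }C^2,\qquad t^{-9/2}f(u)\to L(Lc)^{1/2}\ell^{5/3}\ \mbox{ uniformly}.
$$
Since $F\ge0$, for fixed $r<r'<1$ and large $t$ we have $F(u(r))\ge\int_r^{r'}f(u)|u'|$. Letting $t\to\infty$ and then $r'\to1$, we find $\liminf t^{-6}F(u(r))\ge\frac27L^2c\,\ell(r)^{7/3}$. By Fatou's lemma and $c\int\ell^{7/3}=\|\ell\|^2$,
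$$
\limsup t^{-6}J(u)\le\Big(\frac14-\frac27\Big)L^2\|\ell\|^2<0.
$$
So $J(u)\le-n$ for large $t$. \qed

\noindent{\bf Proof of Theorem \ref{T3}:} Start from $f(s)=s|s|^3$ on $(-\infty,1]$ and apply Lemma \ref{extend} for $n=1,2,\dots$. Later extensions do not affect earlier solutions or their energies. The resulting $f\in C^1(\R)$ satisfies $|f(s)|\le2s^4$, hence $(f_1)$ and $(f_2)$, and it satisfies $(f_5)_\theta$ with $\theta=3+\tau$. \qed

\end{document}
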